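\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\un}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Kent}{K_{\mathrm{ent}}}
\newcommand{\KBE}{K_{\mathrm{BE}}}
\newcommand{\Kint}{K_{\mathrm{int}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Optimal Entropic Curvature Bounds]{Optimal Entropic Curvature Bounds for Complete Graphs and Depolarizing Semigroups}
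\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on work of Münch, Wirth and Zhang, we determine the entropic Ricci curvature of the depolarizing semigroup on $n\times n$ matrices and of the complete graph on $n$ vertices for every $n\geq 40$. It equals the curvature of the two-point space with weights $1/n$ and $1-1/n$, which is $\frac12+\frac{1+o(1)}{2\log n}$. For every $n\geq 3$ we strictly improve the known lower bound $\frac12+\frac1n$. We also show that an entropic curvature bound that persists after adding an idle qubit implies the Bakry--Émery estimate. It follows that the complete versions of entropic and intertwining curvature agree for tracial dephasing semigroups. For the depolarizing semigroup their common value is $\frac12+\frac1{n^2}$.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature can be read off from the $\Gamma_2$-criterion of Bakry and Émery \cite{BE85} or from the convexity of the entropy along Wasserstein geodesics. On graphs and matrix algebras these two descriptions lead to different notions. The second one, entropic curvature, was developed for Markov chains by Maas, Erbar and Mielke \cite{Maa11,EM12,Mie13} and for quantum Markov semigroups by Carlen and Maas \cite{CM17,CM20}. It controls the decay of relative entropy, but it is given by a non-linear optimization over all densities, and its value is known in very few cases.

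Münch, Wirth and Zhang \cite{MWZ24} introduced intertwining curvature as a tractable common lower bound for both notions. Their example separating it from entropic curvature is the depolarizing semigroup $P_t(A)=e^{-t}A+(1-e^{-t})\tau(A)\un$ on $M_n(\IC)$. Its intertwining curvature is $\frac12+\frac1{n+1}$, whereas its entropic curvature is at least $\frac12+\frac1n$ by \cite[Theorem 3.23]{MWZ24}. The latter bound is optimal for $n=2$.

The main result of this article (Theorem \ref{thm:depolarizing}) is that for every $n\geq 40$ the entropic curvature of the depolarizing semigroup is exactly
\begin{equation}\label{eq:main}
K_n=\frac12+\min_{u\geq1}\frac{(u+n-1)(u-1)}{2n\,u\log u}
=\frac12+\frac{1}{2(\log n-\log\log n-1+o(1))},
\end{equation}
and that for every $n\geq2$ it lies between
\begin{equation}\label{eq:main2}
K_n^-=\frac12+\max\left\{\frac1{1+\sqrt n},\frac{n-1}{2n\log n}\right\}
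\end{equation}
and $K_n$. Thus the excess over $\frac12$ has order $1/\log n$ rather than $1/n$, and the bound $\frac12+\frac1n$ is not optimal for any $n\geq3$. For instance, $K_{40}\approx0.73$, to be compared with $0.525$. The same statements hold for complete graphs, with an arbitrary probability measure on the vertices and $1/n$ replaced by the smallest vertex weight. We do not determine the exact value for $3\leq n\leq39$. Some restriction on $n$ is needed, since the curvature is strictly smaller than $K_n$ when $n=3$.

Our second result shows that the logarithmic gain is destroyed by adding a single idle qubit. This comes from a general implication from entropic to Bakry--Émery curvature bounds. For tracial dephasing semigroups it gives a converse to the theorem that intertwining curvature bounds entropic curvature from below \cite[Theorem 3.11]{MWZ24}: an entropic curvature bound that holds for all matrix amplifications is an intertwining curvature bound.

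\subsection{Overview of known curvature bounds}

For the complete graph on $n$ vertices, Erbar and Maas \cite{EM12} proved the entropic curvature bound $\frac12+\frac1{2n}$ and Mielke \cite{Mie13} proved $\frac12+\frac1n$. The weighted version $\frac12+\min_xm(x)$ is in \cite[Example 2.13]{MWZ24}, and the two-point space was treated by Maas \cite{Maa11}. For the depolarizing semigroup, the bound of \cite{MWZ24} was preceded by the bound $\frac12+\frac1{2n}$ of Carlen and Maas \cite{CM20}. Gradient estimates that are stable under amplification were studied in \cite{WZ21,BGJ22}. More recently, entropic curvature bounds for abelian Cayley graphs were obtained in \cite{KLMP24}, and Bakry--Émery and intertwining estimates for bimodule semigroups, including dephasing semigroups, in \cite{JWW26}. We are not aware of an earlier improvement of $\frac12+\frac1n$. Table \ref{tab:comparison} summarizes the situation.

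\begin{table}[ht]
\caption{Curvature of complete graphs and depolarizing semigroups, $n\geq40$.}\label{tab:comparison}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & Intertwining & Entropic, earlier bound & Entropic, exact\\
\hline
Complete graph & $\frac12+\frac1n$ & $\frac12+\frac1n$ \cite{Mie13} & $K_n$\\
\hline
Depolarizing & $\frac12+\frac1{n+1}$ & $\frac12+\frac1n$ \cite{MWZ24} & $K_n$\\
\hline
Depolarizing, all amplifications & $\frac12+\frac1{n^2}$ & $\frac12+\frac1{n^2+1}$ \cite{MWZ24} & $\frac12+\frac1{n^2}$
\end{tabular}
\end{table}

The estimate in \cite{MWZ24} holds for every operator mean, and it cannot be improved for the arithmetic mean. Our argument therefore uses specific properties of the logarithmic mean $\Lambda$. We have to prove positivity of a graph Laplacian whose edge weights have both signs. These weights factor as $(1+\phi)(1-\kappa M)$, where $M(s,t)=st/\Lambda(s,t)$ is a positive semi-definite kernel. This makes the weights $1-\kappa M$ easy to handle, and the part containing $\phi$ can be absorbed one edge at a time.

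Reductions to a two-point space are known for the logarithmic Sobolev constant of complete graphs \cite{DS96} and for the modified logarithmic Sobolev constant of depolarizing semigroups \cite{MSW16}. Formula \eqref{eq:main} is their counterpart for curvature, although the proof is different.

\subsection{Plan of the paper}

Section \ref{sec:graphs} deals with weighted complete graphs. After some estimates for the logarithmic mean, we prove a lower bound for arbitrary weights (Theorem \ref{thm:general}) and compute the curvature when the smallest weight is at most $\frac1{40}$ (Theorem \ref{thm:exact}).

In Section \ref{sec:QMS} we pass to matrix algebras. We prove the main result (Theorem \ref{thm:depolarizing}) and then compare entropic, Bakry--Émery and intertwining curvature of amplified semigroups (Theorem \ref{thm:qubit} and Corollary \ref{cor:complete}).

\section{Entropic curvature for weighted complete graphs}\label{sec:graphs}

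This section contains the analytic core of the paper. We express entropic curvature bounds for complete graphs as positivity of a quadratic form and estimate that form from below. The estimates are arranged so that they can be used again for matrices.

Let $X=\{1,\dots,n\}$ with $n\geq2$, and let $m=(m_x)$ be a strictly positive probability measure on $X$. The \emph{weighted complete graph} $(X,m)$ has edge weights $m_xm_y$ and heat semigroup $P_tf=e^{-t}f+(1-e^{-t})\sum_xm_xf_x$. Throughout,
\[
p=\min_{x\in X}m_x\leq\tfrac12,\qquad q=1-p.
\]
A \emph{density} is a function $\rho\colon X\to(0,\infty)$ with $\sum_xm_x\rho_x=1$. Note that $\rho_x<1/p$ for all $x$. Let $\Lambda(s,t)=\frac{s-t}{\log s-\log t}$, with $\Lambda(s,s)=s$, and put
\[
\norm{\partial f}_\rho^2=\sum_{x<y}m_xm_y\Lambda(\rho_x,\rho_y)(f_x-f_y)^2 .
\]

\begin{definition}
The \emph{entropic curvature} $\Kent(X,m)$ is the largest $K\in\IR$ such that
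\begin{equation}\label{eq:GE}
\norm{\partial P_tf}_\rho^2\leq e^{-2Kt}\norm{\partial f}_{P_t\rho}^2
\end{equation}
for all $f\colon X\to\IR$, all densities $\rho$ and all $t\geq0$.
\end{definition}

By \cite[Theorem 3.1]{EF18}, this agrees with the definition by geodesic convexity in \cite{EM12}. In the notation of \cite{MWZ24}, inequality \eqref{eq:GE} is $\mathrm{GE}_\Lambda(K,\infty)$.

For $s,t>0$ and $u>0$ define
\[
M(s,t)=\frac{st}{\Lambda(s,t)}=\int_0^\infty\frac{s}{s+r}\,\frac{t}{t+r}\,dr,
\qquad
\phi(u)=\frac{\Lambda(u,1)^2}{u}-1 .
\]
The function $M$ is symmetric and $1$-homogeneous, and $M(s,s)=s$. The integral shows that $M$ is increasing and concave in each variable and that it is a positive semi-definite kernel. Since $\Lambda(s,t)\geq\sqrt{st}$, we have $M(s,t)\leq\sqrt{st}\leq\frac{s+t}2$ and $\phi\geq0$. Given a parameter $\kappa\in\IR$, let
\[
\gamma(s,t)=1-\kappa M(s,t),\qquad
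w(s,t)=\frac{\Lambda(s,t)^2}{st}-\kappa\Lambda(s,t)=\bigl(1+\phi(s/t)\bigr)\gamma(s,t),
\]
and
\[
Q_\rho(f)=\sum_{x<y}m_xm_y\,w(\rho_x,\rho_y)(f_x-f_y)^2 .
\]
The next lemma is the Hessian criterion of \cite{EM12,Mie13} in our setting.

\begin{lemma}\label{lem:criterion}
One has $\Kent(X,m)\geq\frac{1+\kappa}2$ if and only if $Q_\rho(f)\geq0$ for all densities $\rho$ and all $f\colon X\to\IR$.
\end{lemma}
\begin{proof}
Since $\norm{\partial P_tf}_\rho=e^{-t}\norm{\partial f}_\rho$, inequality \eqref{eq:GE} with $K=\frac{1+\kappa}2$ says that $e^{(1-\kappa)t}\norm{\partial f}^2_{P_t\rho}$ is minimal at $t=0$. The density $\rho(t)=P_t\rho$ solves $\dot\rho=1-\rho$. Moreover, $\partial_s\Lambda+\partial_t\Lambda=\Lambda^2/(st)$ and $s\partial_s\Lambda+t\partial_t\Lambda=\Lambda$. Hence
\begin{equation}\label{eq:derivative}
\frac d{dt}\Bigl(e^{(1-\kappa)t}\Lambda(\rho_x(t),\rho_y(t))\Bigr)=e^{(1-\kappa)t}\,w(\rho_x(t),\rho_y(t)).
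\end{equation}
Evaluating at $t=0$ gives one implication, and integrating gives the other.
\end{proof}

The constant that governs the problem is
\begin{equation}\label{eq:kappa}
\kappa_p=\min_{u\geq1}\frac{pu+q}{M(u,1)}=\min_{u\geq1}\frac{(pu+q)(u-1)}{u\log u}.
\end{equation}
The quotient equals $1$ at $u=1$ and tends to infinity with $u$, so the minimum exists and $0<\kappa_p\leq1$. By homogeneity,
\begin{equation}\label{eq:tangent}
\kappa_pM(s,t)\leq ps+qt
\end{equation}
for $s\geq t>0$. As $M$ is symmetric and $p\leq q$, this inequality holds for all $s,t>0$.

\begin{example}\label{ex:upper}
Choose $x$ with $m_x=p$, and choose $s\geq t>0$ such that $ps+qt=1$ and $s/t$ is a minimizer in \eqref{eq:kappa}. Let $\rho$ be equal to $s$ at $x$ and to $t$ elsewhere, and let $f$ be the indicator function of $x$. Then $Q_\rho(f)=pq(1+\phi(s/t))(1-\kappa/\kappa_p)$. Therefore
\[
\Kent(X,m)\leq\frac{1+\kappa_p}2 .
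\]
The right side is the curvature of the two-point space with weights $p$ and $q$, see \cite[Proposition 2.12]{Maa11}.
\end{example}

From now on we assume $0<\kappa\leq\kappa_p$ and write
\[
\ell(s,t)=1-ps-qt,\qquad G(s,t)=ps+qt-\kappa M(s,t).
\]
Thus $\gamma=\ell+G$, and $G\geq0$ by \eqref{eq:tangent}. For every density $\rho$ and every $x\in X$,
\begin{equation}\label{eq:ell}
\sum_{y\neq x}m_y\ell(\rho_x,\rho_y)=(1-m_x)(1-p\rho_x)-q(1-m_x\rho_x)=(m_x-p)(\rho_x-1).
\end{equation}

\subsection{Estimates for the logarithmic mean}

We need two facts about the growth of $\phi$ and a quantitative form of \eqref{eq:tangent}.

\begin{lemma}\label{lem:phi}
The function $\phi$ is strictly increasing on $[1,\infty)$ with $\phi(1)=0$. Moreover,
\begin{itemize}
\item[(a)] $\displaystyle\frac1{\phi(u)}-\frac1{\phi(u')}\geq\frac6{u-1}-\frac6{u'-1}$ for $1<u\leq u'$,
\item[(b)] $1+(u-1)\phi(u)\geq u/3$ for $u\geq1$.
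\end{itemize}
\end{lemma}
\begin{proof}
With $z=\log u\geq0$ we have
\[
1+\phi(u)=\frac{(u-1)^2}{uz^2}=\sum_{k=0}^\infty\frac{2z^{2k}}{(2k+2)!}.
\]
This gives the first assertion. Comparing coefficients, we also obtain
\[
\frac{z^2}{12}\leq\phi\leq\frac{z^2}{12}(1+\phi),\qquad z\frac{d\phi}{dz}\geq2\phi .
\]

(a) We have $\frac\phi{1+\phi}\leq\min\{1,\frac{z^2}{12}\}\leq\frac z3$, and so
\[
(u-1)^2\phi'(u)=z^2(1+\phi)\frac{d\phi}{dz}\geq2z(1+\phi)\phi\geq6\phi^2 .
\]
Divide by $(u-1)^2\phi^2$ and integrate.

(b) Since $z=\log4+\log\frac u4\geq\frac73-\frac4u$, we have $12\phi\geq z^2\geq3z-\frac94\geq\frac{19}4-\frac{12}u$. Hence
\[
12\Bigl(1+(u-1)\phi(u)-\frac u3\Bigr)\geq\frac{3u}4+\frac{12}u-\frac{19}4\geq6-\frac{19}4>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\kappa=\kappa_p$, let $h(v)=M(1,v)$, and let $v_0\in(0,1]$ be the reciprocal of a minimizer in \eqref{eq:kappa}. Then
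\[
G(s,t)\geq\frac{5q}8\,s\,\bigl(h(t/s)-h(v_0)\bigr)^2,\qquad 0<t\leq s.
\]
\end{lemma}
\begin{proof}
Put $\alpha=h'$ and $\beta=-h''$. Both are strictly positive by the integral formula for $M$. We first show that $F=\beta/\alpha^3\geq\frac54$ on $(0,1]$. Differentiating $(1-v)h(v)=-v\log v$ two and three times yields
\begin{equation}\label{eq:ode}
(1-v)\beta=\frac1v-2\alpha,\qquad(1-v)\beta'=3\beta-\frac1{v^2}.
\end{equation}
In particular $\alpha(1)=\frac12$, $\beta(1)=\frac13$ and $F(1)=\frac83$. As $v\to0$ we have $\alpha\sim\log\frac1v$ and $\beta\sim\frac1v$, so $F\to\infty$. It therefore suffices to consider a critical point $v\in(0,1)$ of $F$.

At such a point $\alpha\beta'+3\beta^2=0$. Multiply by $1-v$, insert \eqref{eq:ode} and write $r=v\alpha$. This gives $\alpha=3v(1-r)\beta$. The first identity in \eqref{eq:ode} then becomes $(1-v)\alpha=3(1-r)(1-2r)$, that is, $\alpha=3-8r+6r^2$. Consequently,
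\[
\frac1F=3v(1-r)\alpha^2=3r(1-r)(3-8r+6r^2).
\]
Now
\[
\frac4{15}-r(1-r)(3-8r+6r^2)=6\Bigl(r^2-\frac76r+\frac15\Bigr)^2+\Bigl(\frac{13}{30}r^2-\frac15r+\frac2{75}\Bigr),
\]
and the last quadratic has negative discriminant. Thus $1/F\leq\frac45$, as claimed.

Regard $G(1,v)=p+qv-\kappa h(v)$, $v>0$, as a function of the variable $y=h(v)$. It is non-negative and vanishes at $h(v_0)$, so its first derivative vanishes there too. Its second derivative is $qF(v)$, which is at least $\frac{5q}4$ for $v\leq1$. The lemma follows from Taylor's formula and homogeneity.
\end{proof}

\subsection{A curvature bound for arbitrary weights}

The following inequality replaces the part of an edge weight that contains $\phi$ by contributions from the two endpoints. For $1<s<1/p$ let
\[
t_s=\frac{1-ps}q\in(0,1),\qquad c(s)=\phi(s/t_s)\geq\phi(s),
\]
and let $c(s)=0$ for $0<s\leq1$.

\begin{lemma}\label{lem:edge}
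If $0<t\leq s<1/p$ and $a,b\in\IR$, then
\[
\phi(s/t)\gamma(s,t)(a-b)^2\geq c(s)\ell(s,t)a^2-\frac{s-t}6\,b^2 .
\]
\end{lemma}
\begin{proof}
Abbreviate $\phi=\phi(s/t)$, $c=c(s)$ and $\ell=\ell(s,t)$. As $\gamma\geq\ell$, it suffices to prove
\[
\phi\ell(a-b)^2-c\ell a^2\geq-\frac{s-t}6\,b^2 .
\]
If $s\leq1$, then $\ell\geq0$ and $c=0$, so this is clear. Let $s>1$, so that $\ell=q(t_s-t)$. If $t=t_s$, then $\ell=0$. If $t=s$, then $\phi=0$ and $\ell<0$. The inequality holds in both cases.

Otherwise $(\phi-c)\ell>0$ by the monotonicity in Lemma \ref{lem:phi}. The minimum of the left side over $a$ is then
\[
-\frac{\phi c\ell}{\phi-c}\,b^2=-\frac{\abs\ell}{\abs{1/c-1/\phi}}\,b^2 .
\]
By Lemma \ref{lem:phi} (a),
\[
\Bigl|\frac1c-\frac1\phi\Bigr|\geq6\Bigl|\frac{t_s}{s-t_s}-\frac t{s-t}\Bigr|=\frac{6s\abs{t_s-t}}{(s-t_s)(s-t)}\geq\frac{6\abs\ell}{s-t}.\qedhere
\]
\end{proof}

Given a density $\rho$, we label the vertices so that $\rho_1\geq\dots\geq\rho_n$ and define
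\begin{equation}\label{eq:d}
d_x=\sum_{y\in X}m_y\gamma(\rho_x,\rho_y)+\sum_{y<x}m_y\Bigl(c(\rho_x)(\rho_x-1)-\frac{\rho_y-\rho_x}6\Bigr).
\end{equation}
Note that $c(\rho_x)(\rho_x-1)\geq0$.

\begin{proposition}\label{prop:key}
For every $f\colon X\to\IR$,
\begin{equation}\label{eq:key}
Q_\rho(f)\geq\sum_{x\in X}m_xd_xf_x^2-\sum_{x,y\in X}m_xm_y\gamma(\rho_x,\rho_y)f_xf_y .
\end{equation}
Moreover, for every $x\in X$,
\begin{equation}\label{eq:degree}
\sum_{y\in X}m_yw(\rho_x,\rho_y)\geq d_x .
\end{equation}
\end{proposition}
\begin{proof}
Split $w=\gamma+\phi\gamma$. The contribution of $\gamma$ to $Q_\rho(f)$ equals
\[
\sum_xm_xf_x^2\sum_ym_y\gamma(\rho_x,\rho_y)-\sum_{x,y}m_xm_y\gamma(\rho_x,\rho_y)f_xf_y .
\]
By Lemma \ref{lem:edge}, the contribution of $\phi\gamma$ is at least
\[
\sum_xm_xf_x^2\Bigl(c(\rho_x)\sum_{y>x}m_y\ell(\rho_x,\rho_y)-\sum_{y<x}m_y\frac{\rho_y-\rho_x}6\Bigr).
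\]
If $c(\rho_x)\neq0$, then $\rho_x>1$, and \eqref{eq:ell} gives
\[
\sum_{y>x}m_y\ell(\rho_x,\rho_y)\geq-\sum_{y<x}m_y\ell(\rho_x,\rho_y)\geq\sum_{y<x}m_y(\rho_x-1).
\]
This proves \eqref{eq:key}. Inequality \eqref{eq:degree} is the special case where $f$ is the indicator function of $x$, because $w(s,s)=\gamma(s,s)$.
\end{proof}

Let
\[
\kappa_p^-=\max\left\{\frac{2\sqrt p}{1+\sqrt p},\frac{1-p}{\log(1/p)}\right\}.
\]

\begin{lemma}\label{lem:general}
One has $\kappa_p^-\leq\kappa_p$. If $\kappa=\kappa_p^-$, then $d_x\geq0$ for all $x\in X$.
\end{lemma}
\begin{proof}
We claim that $\kappa=\kappa_p^-$ satisfies
\begin{equation}\label{eq:weak}
\kappa\bigl(ps+qM(s,t)\bigr)\leq ps+qt,\qquad s,t>0 .
\end{equation}
We may assume $ps+qt=1$. With $r=ps$, the bound $M(s,t)\leq\sqrt{st}$ gives
\[
ps+qM(s,t)\leq r+\sqrt{q/p}\,\sqrt{r(1-r)}\leq\tfrac12\bigl(1+p^{-1/2}\bigr).
\]
Concavity and monotonicity of $M$ give
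\[
ps+qM(s,t)=pM(s,s)+qM(s,t)\leq M(s,1)\leq M(1/p,1)=\frac{\log(1/p)}{1-p}.
\]
This proves \eqref{eq:weak}. Since $M(s,t)\leq s$ for $s\geq t$, it follows that $\kappa\leq\kappa_p\leq1$.

The first sum in \eqref{eq:d} equals $\sum_ym_y(\rho_y-\kappa M(\rho_x,\rho_y))$. The term $y=x$ is at least $p(1-\kappa)\rho_x$. By \eqref{eq:weak} we have $\rho_y-\kappa M(\rho_x,\rho_y)\geq-\frac pq(1-\kappa)\rho_x$, and the vertices $y>x$ have total mass at most $q$. So the terms with $y\geq x$ have a non-negative sum. For $y<x$ we have $\rho_y-\kappa M(\rho_x,\rho_y)\geq\frac12(\rho_y-\rho_x)$, which dominates the negative term in the second sum in \eqref{eq:d}.
\end{proof}

\begin{theorem}\label{thm:general}
Every weighted complete graph satisfies
\[
\frac{1+\kappa_p^-}2\leq\Kent(X,m)\leq\frac{1+\kappa_p}2 .
\]
\end{theorem}
\begin{proof}
The upper bound is Example \ref{ex:upper}. For the lower bound let $\kappa=\kappa_p^-$. Adding a constant to $f$ does not change $Q_\rho(f)$, so we may assume $\sum_xm_xf_x=0$. Then Proposition \ref{prop:key} and Lemma \ref{lem:general} give
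\[
Q_\rho(f)\geq\kappa\sum_{x,y}m_xm_yM(\rho_x,\rho_y)f_xf_y\geq0,
\]
and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{The optimal curvature bound}

When $\kappa=\kappa_p$, the number $d_1$ can be negative. For small $p$, however, all other $d_x$ are positive with room to spare. Part (c) of the next lemma will only be used for matrices.

\begin{lemma}\label{lem:exact}
Let $p\leq\frac1{40}$ and $\kappa=\kappa_p$. Then $\kappa\leq\frac7{15}$, and
\begin{itemize}
\item[(a)] $d_1\geq m_1\gamma(\rho_1,\rho_1)+\sum_{y\geq2}m_yG(\rho_1,\rho_y)$,
\item[(b)] $d_x\geq\frac25m_1\rho_1$ for $x\geq2$,
\item[(c)] if $m$ is uniform, then $d_x+d_y\geq0$ for $x\neq y$.
\end{itemize}
\end{lemma}
\begin{proof}
Taking $u=14$ in \eqref{eq:kappa} and using $\log14>2.639$, we get $\kappa\leq\frac{689}{560\log14}<\frac7{15}$.

(a) This follows from $\gamma=\ell+G$ and \eqref{eq:ell}, since $\rho_1\geq1$.

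(b) Write $s=\rho_1$, $t=\rho_x$ and $C=c(t)(t-1)\geq0$. We have $\sum_ym_y\ell(t,\rho_y)=p(1-t)$ and $m_xG(t,t)\geq p(1-\kappa)t$. Dropping the terms $m_yG(t,\rho_y)$ with $y>x$, we find
\[
d_x\geq p(1-\kappa t)+\sum_{y<x}m_y\Bigl(G(t,\rho_y)-\frac{\rho_y-t}6+C\Bigr).
\]
For $r\geq t$, the bounds $M(t,r)\leq\frac{t+r}2$ and $q-\frac\kappa2-\frac16\geq\frac25$ imply
\begin{equation}\label{eq:Glower}
G(t,r)-\frac{r-t}6\geq(1-\kappa)t+\frac25(r-t)=\frac25r+\Bigl(\frac35-\kappa\Bigr)t\geq0 .
\end{equation}
So we may keep only the term $y=1$ and obtain
\begin{equation}\label{eq:dx}
d_x\geq p(1-\kappa t)+m_1\Bigl(G(t,s)-\frac{s-t}6+C\Bigr).
\end{equation}
Using \eqref{eq:Glower} again, together with $m_1\geq p$ and $\kappa\leq\frac7{15}$, we arrive at
\[
d_x\geq\frac25m_1s+p\Bigl(1+C+\Bigl(\frac35-2\kappa\Bigr)t\Bigr)\geq\frac25m_1s+p\Bigl(1+C-\frac t3\Bigr).
\]
The last bracket is clearly non-negative if $t\leq1$. If $t>1$, it is non-negative by Lemma \ref{lem:phi} (b), because $c(t)\geq\phi(t)$.

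(c) By (b) it suffices to consider $d_1+d_x$ with $x\geq2$. All weights equal $p$, so (a) and \eqref{eq:dx} give
\begin{align*}
\frac{d_1+d_x}p&\geq2-\kappa(s+t)+G(s,t)+G(t,s)-\frac{s-t}6\\
&\geq\Bigl(\frac56-\kappa\Bigr)s+\Bigl(\frac76-\kappa\Bigr)t-2\kappa\sqrt{st}.
\end{align*}
This is non-negative since $(\frac56-\kappa)(\frac76-\kappa)-\kappa^2=\frac{35}{36}-2\kappa>0$.
\end{proof}

\begin{theorem}\label{thm:exact}
If $p=\min_xm_x\leq\frac1{40}$, then $\Kent(X,m)=\frac{1+\kappa_p}2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:criterion} and Example \ref{ex:upper}, we have to show $Q_\rho(f)\geq0$ for $\kappa=\kappa_p$. This time we add a constant to $f$ so that
\[
\sum_{y\geq2}m_yf_y=0 .
\]
Let $s=\rho_1$ and $\Delta_y=h(\rho_y/s)-h(v_0)$, in the notation of Lemma \ref{lem:gap}. The normalization of $f$ has two consequences. First,
\[
-\sum_{x,y\geq2}m_xm_y\gamma(\rho_x,\rho_y)f_xf_y=\kappa\sum_{x,y\geq2}m_xm_yM(\rho_x,\rho_y)f_xf_y\geq0 .
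\]
Second, since $\gamma(s,\rho_y)+\kappa s\Delta_y$ does not depend on $y$,
\[
-\sum_{y\geq2}m_y\gamma(s,\rho_y)f_y=\kappa s\sum_{y\geq2}m_y\Delta_yf_y .
\]
We insert both into \eqref{eq:key} and apply Lemma \ref{lem:exact} (a), (b), followed by Lemma \ref{lem:gap}:
\begin{align*}
Q_\rho(f)&\geq m_1\sum_{y\geq2}m_y\Bigl(G(s,\rho_y)f_1^2+2\kappa s\Delta_yf_1f_y+\frac25sf_y^2\Bigr)\\
&\geq m_1s\sum_{y\geq2}m_y\Bigl(\frac{5q}8(\Delta_yf_1)^2+2\kappa(\Delta_yf_1)f_y+\frac25f_y^2\Bigr).
\end{align*}
Every summand is non-negative, because $\frac{5q}8\cdot\frac25\geq\frac{39}{160}>\frac{49}{225}\geq\kappa^2$.
\end{proof}

\begin{proposition}\label{prop:asymptotics}
With $L=\log(1/p)$, one has $1/\kappa_p=L-\log L-1+o(1)$ as $p\to0$.
\end{proposition}
\begin{proof}
By definition, $1/\kappa_p$ is the maximum of $M(u,1)/(q+pu)$ over $u\geq1$. For $u\leq p^{-1/2}$ this quotient is at most $M(p^{-1/2},1)/q=L/2+o(1)$. For $u\geq p^{-1/2}$ it equals $(1+O(\sqrt p))\frac{\log u}{1+pu}$, uniformly in $u$. By differentiation, the maximum $W$ of $\frac{\log u}{1+pu}$ over $u\geq1$ is attained at $u=1/(pW)$ and solves $W+\log W=L-1$. Hence $W=L-\log L-1+o(1)$, and the maximizer exceeds $p^{-1/2}$ for small $p$.
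\end{proof}

\begin{remark}\label{rmk:three}
Theorem \ref{thm:exact} does not hold for all $m$. For the uniform measure on three points, take $\rho=\frac65(1,1,\frac12)$ and $f=(1,-1,0)$. With $\theta=\Lambda(1,\frac12)=\frac1{2\log2}$, the inequality $Q_\rho(f)\geq0$ forces $\kappa\leq\frac56\cdot\frac{2+2\theta^2}{2+\theta}<0.94$. On the other hand, $M(u,1)\leq\sqrt u$ gives $\kappa_{1/3}\geq\frac{2\sqrt2}3>0.94$. We have not tried to optimize the threshold $\frac1{40}$.
\end{remark}

\section{Entropic curvature for quantum Markov semigroups on matrix algebras}\label{sec:QMS}

We now carry the results of the previous section over to the depolarizing semigroup, and then study what remains of them when the semigroup acts on one factor of a tensor product.

Let $\tau$ be the normalized trace on $M_n(\IC)$. We only consider tracially symmetric quantum Markov semigroups $P=(P_t)_{t\geq0}$. These have the form $P_t=e^{-t\cL}$ with $\cL(A)=\sum_j[V_j,[V_j,A]]$ for finitely many self-adjoint matrices $V_j$. Put
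\[
\Gamma(A,B)=\sum_j[V_j,A]^\ast[V_j,B],\qquad
\Gamma_2(A)=\tfrac12\bigl(\Gamma(\cL A,A)+\Gamma(A,\cL A)-\cL\Gamma(A)\bigr),
\]
where $\Gamma(A)=\Gamma(A,A)$. For positive definite $\rho$, let $L(\rho)$ and $R(\rho)$ be left and right multiplication by $\rho$, and let
\begin{equation}\label{eq:norm}
\norm{\partial A}_\rho^2=\sum_j\tau\bigl([V_j,A]^\ast\Lambda(L(\rho),R(\rho))[V_j,A]\bigr).
\end{equation}
This quantity depends only on the semigroup and can be computed in any first-order differential calculus for $\cL$, see \cite[Proposition 3.1, Lemma 3.5]{MWZ24}.

\begin{definition}
The \emph{entropic curvature} $\Kent(P)$ is the supremum of all $K$ such that
\begin{equation}\label{eq:qGE}
\norm{\partial P_t(A)}_\rho^2\leq e^{-2Kt}\norm{\partial A}_{P_t(\rho)}^2
\end{equation}
for all self-adjoint $A$, all positive definite $\rho$ and all $t\geq0$. The \emph{Bakry--Émery curvature} $\KBE(P)$ is the supremum of all $K$ such that $\Gamma(P_tA)\leq e^{-2Kt}P_t\Gamma(A)$ for all $A\in M_n(\IC)$ and $t\geq0$, or equivalently $\Gamma_2(A)\geq K\Gamma(A)$ for all $A\in M_n(\IC)$.
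\end{definition}

\subsection{Optimal gradient estimate for the depolarizing semigroup}

Let $P$ be the depolarizing semigroup, whose generator is $\cL(A)=A-\tau(A)\un$. Fix a positive definite $\rho$, and choose matrix units $E_{ij}$ such that $\rho=\sum_i\rho_iE_{ii}$ with $\rho_1\geq\dots\geq\rho_n$. The calculus $\partial A=A\otimes\un-\un\otimes A$ from \cite[Lemma 3.20, Remark 3.21]{MWZ24} gives
\begin{equation}\label{eq:tensor}
\norm{\partial A}_\rho^2=\frac12\sum_{i,j}\Lambda(\rho_i,\rho_j)\,\norm{E_{ii}A\otimes E_{jj}-E_{ii}\otimes AE_{jj}}_{L^2(\tau\otimes\tau)}^2 .
\end{equation}
As observed in \cite[Lemma 3.22]{MWZ24}, the diagonal and off-diagonal entries of $A$ decouple. We use the following explicit form of this fact.

\begin{lemma}\label{lem:entries}
For every $A\in M_n(\IC)$,
\[
\norm{\partial A}_\rho^2=\frac1{n^2}\sum_{i<j}\Lambda(\rho_i,\rho_j)\abs{A_{ii}-A_{jj}}^2+\frac1{2n^2}\sum_{k\neq l}\abs{A_{kl}}^2\sum_{j=1}^n\bigl(\Lambda(\rho_k,\rho_j)+\Lambda(\rho_l,\rho_j)\bigr).
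\]
\end{lemma}
\begin{proof}
We have
\[
E_{ii}A\otimes E_{jj}-E_{ii}\otimes AE_{jj}=(A_{ii}-A_{jj})E_{ii}\otimes E_{jj}+\sum_{l\neq i}A_{il}E_{il}\otimes E_{jj}-\sum_{k\neq j}A_{kj}E_{ii}\otimes E_{kj}.
\]
The tensors of matrix units on the right are pairwise orthogonal and have squared norm $n^{-2}$. Inserting this into \eqref{eq:tensor} proves the claim.
\end{proof}

The constants from \eqref{eq:main} and \eqref{eq:main2} are $K_n=\frac12(1+\kappa_{1/n})$ and $K_n^-=\frac12(1+\kappa^-_{1/n})$. The expansion in \eqref{eq:main} is Proposition \ref{prop:asymptotics}.

\begin{theorem}\label{thm:depolarizing}
Let $P$ be the depolarizing semigroup on $M_n(\IC)$.
\begin{itemize}
\item[(i)] For every $n\geq2$ one has $K_n^-\leq\Kent(P)\leq K_n$. In particular, $\Kent(P)>\frac12+\frac1n$ for $n\geq3$.
\item[(ii)] For every $n\geq40$ one has $\Kent(P)=K_n$.
\end{itemize}
The gradient estimates \eqref{eq:qGE} expressing these lower bounds hold for all $A\in M_n(\IC)$, self-adjoint or not.
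\end{theorem}
\begin{proof}
Let $m$ be the uniform measure on $X=\{1,\dots,n\}$. By Lemma \ref{lem:entries}, inequality \eqref{eq:qGE} for diagonal $A$ and $\rho$ is \eqref{eq:GE}. Thus $\Kent(P)\leq\Kent(X,m)\leq K_n$.

For the lower bounds, let $\kappa=\kappa_{1/n}^-$ in case (i) and $\kappa=\kappa_{1/n}$ in case (ii). By homogeneity we may assume $\tau(\rho)=1$. Then $P_t(\rho)$ is diagonal in the same basis as $\rho$, and its eigenvalues form a density $\rho(t)$ on $(X,m)$ that solves $\dot\rho=1-\rho$. Since $\partial P_t(A)=e^{-t}\partial A$, it suffices to show that
\[
N(t)=e^{(1-\kappa)t}\norm{\partial A}_{P_t(\rho)}^2
\]
is non-decreasing. Let $f_i=\operatorname{Re}A_{ii}$, $g_i=\operatorname{Im}A_{ii}$ and $D_k=\frac1n\sum_jw(\rho_k(t),\rho_j(t))$. By Lemma \ref{lem:entries} and \eqref{eq:derivative},
\[
e^{-(1-\kappa)t}N'(t)=Q_{\rho(t)}(f)+Q_{\rho(t)}(g)+\frac1{2n}\sum_{k\neq l}\abs{A_{kl}}^2(D_k+D_l).
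\]
The first two terms are non-negative by Lemma \ref{lem:criterion} and Theorem \ref{thm:general} or Theorem \ref{thm:exact}, respectively. By \eqref{eq:degree}, applied to $\rho(t)$, we have $D_k+D_l\geq d_k+d_l$. For $k\neq l$ this is non-negative by Lemma \ref{lem:general} in case (i) and by Lemma \ref{lem:exact} (c) in case (ii).

Finally, $1+\sqrt n<n$ for $n\geq3$, which gives the strict inequality in (i).
\end{proof}

By Remark \ref{rmk:three} and the first paragraph of the proof, the equality in (ii) fails for $n=3$.

\begin{remark}
Let $\alpha_n$ be the best constant in the modified logarithmic Sobolev inequality $\alpha_n\tau(\rho\log\rho)\leq\tau(\cL(\rho)\log\rho)$, $\tau(\rho)=1$. It was computed in \cite{MSW16}, and $\alpha_n\geq2\Kent(P)$ by \cite[Section 11]{CM20}. The choice $\rho=(1-r)\un+rnE_{11}$ with $r=1/\log n$ shows $\alpha_n\leq1+\frac{1+o(1)}{\log n}$. Hence
\[
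\lim_{n\to\infty}\frac{2\Kent(P)-1}{\alpha_n-1}=1,
\]
so entropic curvature recovers the first two terms of the optimal constant. With $\frac12+\frac1n$ in place of $\Kent(P)$, this limit is $0$.
\end{remark}

\subsection{Entropic and intertwining curvature for amplified semigroups}

For $k\geq1$ let $P\otimes\id_k$ be the semigroup $(P_t\otimes\id)$ on $M_n(\IC)\otimes M_k(\IC)$, whose jump operators are $V_j\otimes\un$. Requiring \eqref{eq:qGE} for all these semigroups is the matrix version of the complete gradient estimate of \cite{WZ21}. With one extra qubit we can scale the two arguments of $\Lambda$ independently, and this has the following consequence.

\begin{theorem}\label{thm:qubit}
Every tracially symmetric quantum Markov semigroup $P$ on $M_n(\IC)$ satisfies
\[
\Kent(P\otimes\id_2)\leq\KBE(P).
\]
\end{theorem}
\begin{proof}
For $A\in M_n(\IC)$, positive definite $\rho$ and $\epsilon>0$, consider
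\[
\tilde A=\begin{pmatrix}0&A\\A^\ast&0\end{pmatrix},\qquad
\tilde\rho=\begin{pmatrix}\epsilon\un&0\\0&\rho\end{pmatrix}.
\]
The commutator $[V_j\otimes\un,\tilde A]$ has off-diagonal blocks $Y_j=[V_j,A]$ and $-Y_j^\ast$. The operator $\Lambda(L(\tilde\rho),R(\tilde\rho))$ maps them to $Y_j\Lambda(\epsilon,\rho)$ and $-\Lambda(\epsilon,\rho)Y_j^\ast$. So \eqref{eq:norm} gives $\norm{\partial\tilde A}_{\tilde\rho}^2=\tau(\Gamma(A)\Lambda(\epsilon,\rho))$.

If $P\otimes\id_2$ satisfies \eqref{eq:qGE} with constant $K$, then, as $P_t$ is unital,
\[
\tau\bigl(\Gamma(P_tA)\Lambda(\epsilon,\rho)\bigr)\leq e^{-2Kt}\tau\bigl(\Gamma(A)\Lambda(\epsilon,P_t\rho)\bigr).
\]
Multiply by $\log(1/\epsilon)$ and let $\epsilon\to0$. Since $\log(1/\epsilon)\Lambda(\epsilon,s)\to s$ for $s>0$, we obtain
\[
\tau(\Gamma(P_tA)\rho)\leq e^{-2Kt}\tau(\Gamma(A)P_t\rho)=e^{-2Kt}\tau\bigl((P_t\Gamma(A))\rho\bigr).
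\]
As $\rho$ is arbitrary, $\Gamma(P_tA)\leq e^{-2Kt}P_t\Gamma(A)$.
\end{proof}

Let $\Kint(P)$ denote the best intertwining curvature bound in the sense of \cite[Definition 3.9]{MWZ24}. By \cite[Theorem 3.11, Remark 3.12]{MWZ24}, it is at most $\Kent(P)$ and at most $\KBE(P)$.

Now let $P$ be a \emph{dephasing semigroup}, that is, $\cL=\id-E$ for a $\tau$-preserving conditional expectation $E$. We use two identities from the proofs of \cite[Lemma 3.13, Proposition 3.14]{MWZ24}. First, $\Gamma(A)$ and $\Gamma_2(A)$ do not change if $A$ is replaced by $A-E(A)$, and for $E(A)=0$ one has
\begin{equation}\label{eq:BEdephasing}
2\Gamma_2(A)-2K\Gamma(A)=E(A^\ast A)-\bigl(K-\tfrac12\bigr)\bigl(A^\ast A+E(A^\ast A)\bigr).
\end{equation}
In particular, $\KBE(P)\geq\frac12$. Second, write an element of the first-order differential calculus as $\xi=\partial A+\eta$ with $\eta\perp\operatorname{ran}\partial$, and define $\vec\cL\xi=\partial\cL A+2K\eta$. Then, for the matrix-valued inner product $(\cdot\vert\cdot)$ of the calculus,
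\[
(\vec\cL\xi\vert\xi)+(\xi\vert\vec\cL\xi)-\cL(\xi\vert\xi)-2K(\xi\vert\xi)=2\Gamma_2(A)-2K\Gamma(A)+(2K-1)(\eta\vert\eta)+E(\eta\vert\eta).
\]
Both computations are valid for every $K\in\IR$. Positivity of the last expression is the criterion for $\Kint(P)\geq K$ in \cite[Proposition 3.10]{MWZ24}, and it holds whenever $\frac12\leq K\leq\KBE(P)$. Thus every dephasing semigroup satisfies
\begin{equation}\label{eq:chain}
\KBE(P)=\Kint(P)\leq\Kent(P).
\end{equation}

\begin{corollary}\label{cor:complete}
Every tracially symmetric dephasing semigroup $P$ satisfies
\[
\inf_{k\geq1}\Kent(P\otimes\id_k)=\inf_{k\geq1}\Kint(P\otimes\id_k)=\inf_{k\geq1}\KBE(P\otimes\id_k).
\]
For the depolarizing semigroup on $M_n(\IC)$, $n\geq2$, the common value is $\frac12+\frac1{n^2}$.
\end{corollary}
\begin{proof}
Each $P\otimes\id_k$ is again a dephasing semigroup, so Theorem \ref{thm:qubit} and \eqref{eq:chain} give
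\[
\Kent(P\otimes\id_{2k})\leq\KBE(P\otimes\id_k)=\Kint(P\otimes\id_k)\leq\Kent(P\otimes\id_k).
\]
This proves the first claim.

For the amplified depolarizing semigroup, the conditional expectation is $E=\tau(\cdot)\un\otimes\id_k$. Let $\un,W_1,\dots,W_{n^2-1}$ be an orthonormal basis of $L^2(M_n(\IC),\tau)$ consisting of unitaries. If $E(A)=0$, then $A=\sum_jW_j\otimes A_j$, and the Cauchy--Schwarz inequality gives
\[
A^\ast A\leq(n^2-1)\sum_j\un\otimes A_j^\ast A_j=(n^2-1)E(A^\ast A).
\]
By \eqref{eq:BEdephasing}, $\KBE(P\otimes\id_k)\geq\frac12+\frac1{n^2}$ for all $k$.

For $k=n$, let $\Pi$ be the projection onto a maximally entangled vector and let $A=n^2\Pi-\un$. Since $E(\Pi)=n^{-2}\un$, we have $E(A)=0$ and $E(A^2)=(n^2-1)\un$, while $A^2$ has the eigenvalue $(n^2-1)^2$. So \eqref{eq:BEdephasing} is positive semi-definite only if $K\leq\frac12+\frac1{n^2}$.
\end{proof}

\begin{remark}
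The depolarizing semigroup has $\KBE(P)=\frac12+\frac1{n+1}$ by \cite[Example 3.15]{MWZ24}. By Theorem \ref{thm:qubit}, one idle qubit therefore lowers its entropic curvature from $\frac12+\frac{1+o(1)}{2\log n}$ to at most $\frac12+\frac1{n+1}$. In particular, Theorem \ref{thm:depolarizing} cannot be proved by a method that is stable under amplification.
\end{remark}

\end{document}
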